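\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\As{\mathcal{A}}
\def\Cs{\mathcal{C}}
\def\Ds{\mathcal{D}}
\def\Is{\mathcal{I}}
\def\Js{\mathcal{J}}
\def\Ss{\mathcal{S}}
\def\Min{\mathrm{Min}}
\def\fw{\langle+\rangle}
\def\bw{\langle-\rangle}
\def\Goal{\mathsf{Goal}}
\newcommand{\p}[1]{\mathsf{#1}}
\newcommand{\lb}[1]{\mathit{#1}}

\begin{document}
\begin{frontmatter}
\title{On the finite side of infinite-finite antichain dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os, Tardif and Tardos showed that an infinite antichain of directed graphs can have a finite dual, and that its members must then be equivalent to forests. The antichains that occur were later characterized by regularity. We settle the corresponding problem for the other side of the pair: which finite families $\Ds$ are duals of antichains? We give a test by homomorphisms from explicit graphs of doubly exponential size, and we prove that the problem is 2EXPTIME-complete. The same holds for duals of infinite antichains, and both problems are hard already for a single graph that is known to be a dual of a family of trees. We also construct graphs that are not duals of antichains, but for which every witness to this fact is doubly exponentially large.
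\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent
By a {\em graph} we mean a finite directed graph, possibly with loops. The words {\em path}, {\em tree}, {\em forest} and {\em component} refer to the underlying undirected graph; forests have no loops and no pairs of opposite edges. A {\em homomorphism} is an edge-preserving map of the vertices, and $G\to H$ says that there is one from $G$ to $H$. Two graphs are {\em equivalent} if each maps to the other. Every graph is equivalent to a unique {\em core}, a graph all of whose endomorphisms are automorphisms. An {\em antichain} is a family with no homomorphism between distinct members. A member $G$ of a family is {\em minimal} if all members that map to $G$ are equivalent to it. We call $G$ {\em grounded} in the family if some minimal member maps to $G$.

Throughout, $\Ds$ is a non-empty finite family of non-empty graphs, with $N$ vertices altogether. An {\em obstruction} is a graph that maps to no member of $\Ds$, and $\Min(\Ds)$ is the set of cores that are minimal among the obstructions. If the obstructions are exactly the graphs to which some member of a family $\As$ maps, then $(\As,\Ds)$ is a {\em duality pair} and $\Ds$ is a {\em dual} of $\As$. We identify a graph $D$ with the family $\{D\}$.

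The pairs with both sides finite were described in \cite{NT,FNT}. Erd\H os, Tardif and Tardos found the first pairs in which $\As$ is an infinite antichain, and proved the following necessary condition.

\begin{theorem}[\cite{ETT}]\label{th:ett}
If $(\As,\Ds)$ is a duality pair, $\Ds$ is finite and $\As$ consists of cores, then the minimal members of $\As$ are forests.
\end{theorem}

\noindent Together with P\'alv\"olgyi they went on to describe the left sides, using a notion of regularity modelled on regular languages.

\begin{theorem}[\cite{EPTT}]
An antichain of cores has a finite dual if and only if it is a regular family of forests.
\end{theorem}

As is stressed in \cite{cat}, describing the right sides of a class of dualities is a separate problem. It has been solved for families of trees \cite{FV}, for families of caterpillars \cite{CDK} and for finite families \cite{LLT}; in the last case recognizing the duals is NP-complete. For antichains, Theorem~\ref{th:ett} says that $\Ds$ must be a dual of a family of forests. This is not sufficient. For example, the directed path with two edges is the dual of an infinite descending chain of paths, and has no minimal obstruction at all. Our main result gives a necessary and sufficient condition and determines the complexity of the problem.

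\begin{theorem}\label{th:main}
\begin{enumerate}[{\rm(i)}]
\item From $\Ds$ one can construct a family $\Ds^*$ of at most $2^{4^N}$ graphs, each with at most $2^{10^N}$ vertices, such that $\Ds$ is a dual of an antichain if and only if every member of $\Ds^*$ maps to a member of $\Ds$.
\item Deciding whether $\Ds$ is a dual of an antichain is {\rm 2EXPTIME}-complete, and so is deciding whether it is a dual of an infinite antichain. Both problems are hard already for single graphs that are duals of families of trees.
\item There are $\varepsilon>0$ and graphs $D$ with an arbitrarily large number $N$ of vertices such that $D$ is not a dual of an antichain, although every obstruction with fewer than $2^{2^{N^\varepsilon}}$ vertices admits a homomorphism from a member of $\Min(D)$.
\end{enumerate}
\end{theorem}

\noindent Hardness refers to polynomial time many-one reductions. By the time hierarchy theorem, then, no exponential time algorithm recognizes the duals of antichains. The members of $\Ds^*$ admit no homomorphism from $\Min(\Ds)$, so (iii) shows that both exponentials in (i) are needed for a test of this kind. We do not determine the best value of $\varepsilon$.

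The upper bounds build on earlier ideas. That $\Min(\Ds)$ has some finite dual follows from \cite{EPTT}. Minimal obstructions also occur in the work of ten Cate, Dalmau, Funk and Lutz \cite{CDFL}, as a case of ``weakly most-general fitting'' queries. These authors characterize them through their predecessors in the homomorphism order, and use tree automata to decide whether one exists and whether finitely many of them suffice. Our question is whether all of them together suffice, and our main contribution is the lower bounds.

In Section~\ref{sec:forests} we complete Theorem~\ref{th:ett} to a criterion for minimality. In Section~\ref{sec:duals} we construct $\Ds^*$ and obtain the algorithms. Section~\ref{sec:hard} encodes computations in descending chains of labelled trees, and Section~\ref{sec:labels} turns these into ordinary graphs and finishes the proof.

\section{Which forests?}\label{sec:forests}
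\noindent
We first note that there is only one candidate for the left side.

\begin{lemma}\label{lem:ground}
Let $(\Cs,\Ds)$ be a duality pair. The minimal obstructions are the graphs equivalent to minimal members of $\Cs$. The following are equivalent: $\Ds$ is a dual of an antichain; every obstruction is grounded among the obstructions; every member of $\Cs$ is grounded in $\Cs$. In this case the antichain is $\Min(\Ds)$, up to equivalence of its members.
\end{lemma}

\begin{proof}
Members of $\Cs$ are obstructions, and every obstruction receives a homomorphism from one of them. This gives the first statement and the equivalence of the last two conditions. If they hold, then $(\Min(\Ds),\Ds)$ is a duality pair, and $\Min(\Ds)$ is an antichain. Conversely, if $\Cs$ can be chosen to be an antichain, then all its members are minimal.
\end{proof}

The next construction is due to Ne\v set\v ril and Tardif \cite{NT}. For a tree $T$, the vertices of $T^\downarrow$ are the pairs $(v,e)$ with $e$ an edge of $T$ incident to $v$. For every edge $e=(u,v)$ of $T$ there is an edge from $(u,f)$ to $(v,g)$ unless $f=g=e$. If $T$ is a single vertex, then $T^\downarrow$ is empty. A {\em section} of $\phi:X\to F$ is a homomorphism $\psi:F\to X$ for which $\phi\circ\psi$ is the identity.

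\begin{lemma}\label{lem:down}
The projection $T^\downarrow\to T$ has no section. If $\phi:X\to T$ has no section, then $X\to T^\downarrow$.
\end{lemma}

\begin{proof}
A section of the projection would assign distinct edges to the vertices of $T$, and there are too few edges for this.

For the second statement fix a root of $T$. A {\em branch} at $v$ consists of the edge between $v$ and one of its children, together with everything below that child. A subtree containing $\phi(x)$ {\em lifts} at $x$ if $\phi$ has a section over this subtree whose image contains $x$. If some branch at $\phi(x)$ does not lift at $x$, let $e(x)$ be its first edge. Otherwise the whole subtree below $\phi(x)$ lifts at $x$. Then $\phi(x)$ is not the root, and we let $e(x)$ be the edge to its parent.

Suppose $x$ and $y$ are adjacent and $\phi(y)$ is the child of $\phi(x)$ along $e$. If $e(y)=e$, then the branch starting with $e$ lifts at $x$, so $e(x)\ne e$. Hence $x\mapsto(\phi(x),e(x))$ is a homomorphism.
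\end{proof}

The resulting criterion is a form of the one used in \cite{CDFL}. For a component $T$ of a forest $F$, let $F_T$ be obtained from $F$ by replacing $T$ with $T^\downarrow$.

\begin{lemma}\label{lem:min}
A graph $F$ belongs to $\Min(\Ds)$ if and only if it is a forest, it is an obstruction, and none of the graphs $F_T$ is an obstruction.
\end{lemma}

\begin{proof}
An obstruction $F$ is in $\Min(\Ds)$ exactly when every homomorphism $\phi$ from an obstruction to $F$ has a section. Indeed, minimality provides a homomorphism $\psi$ in the other direction, and if $F$ is a core, then $\psi\circ(\phi\circ\psi)^{-1}$ is a section. Conversely, the sections show that $F$ is minimal and that its endomorphisms are onto.

Theorem~\ref{th:ett}, applied to the family of all core obstructions, shows that the members of $\Min(\Ds)$ are forests. For a forest $F$ the natural maps $F_T\to F$ have no section. Any map $X\to F$ without a section lacks one over some component $T$, and then $X\to F_T$ by Lemma~\ref{lem:down}. The statement follows.
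\end{proof}

\section{Which duals?}\label{sec:duals}
\noindent
In this section we prove part (i) of Theorem~\ref{th:main} and the upper bounds in part (ii).

\subsection{Trees described by rules}

We describe families of trees by monadic Datalog programs, in the following notation. In a {\em labelled graph} each vertex carries a set of labels, and a homomorphism must send a vertex to one that carries at least the same labels. A {\em rule system} consists of finitely many {\em predicates} and finitely many rules $\p P\Leftarrow\varphi$. Here $\p P$ is a predicate, and $\varphi$ is built from labels, predicates and the true formula $\top$ by conjunction and the operators $\fw$ and $\bw$. The formula $\fw\varphi$ says that $\varphi$ holds at an out-neighbour, and $\bw\varphi$ says that it holds at an in-neighbour. A predicate {\em holds} at a vertex of a labelled graph if this has a finite derivation from the rules. The {\em type} of a vertex is the set of predicates that hold there.

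Start from $\p P$ and replace occurrences of predicates by right sides of their rules until none is left. The resulting formula describes a rooted labelled tree: $\top$ and labels stand for single vertices, conjunction identifies roots, and $\fw$ or $\bw$ adds a new root with an edge to or from the old one. We call these trees the {\em $\p P$-trees}. A derivation of $\p P$ at $x$ amounts to a $\p P$-tree with a homomorphism that sends its root to $x$.

A rule is {\em simple} if its right side is a conjunction of predicates and at most one {\em extra term}, which is a label or has the form $\fw\p P'$ or $\bw\p P'$ for a predicate $\p P'$. Any rule can be split into simple ones by naming its subformulas. A set of predicates {\em respects} a simple rule if it contains the left side whenever it contains all conjuncts other than the extra term.

Given simple rules and a family $\Ss$ of sets of predicates, define $D(\Ss)$ as follows. Its vertices are the members of $\Ss$ that respect all rules without an extra term. A vertex carries the label $\ell$ if it respects all rules with extra term $\ell$. The pair $(I,J)$ is an edge if $I$ respects all rules with extra term $\fw\p P'$, $\p P'\in J$, and $J$ respects all rules with extra term $\bw\p P'$, $\p P'\in I$. This is the usual way of building duals; compare \cite{FV,cat,EPTT}.

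\begin{lemma}\label{lem:types}
If all types in $X$ belong to $\Ss$, then $X\to D(\Ss)$. If $h:X\to D(\Ss)$, then $h(x)$ contains the type of $x$ for every vertex $x$.
\end{lemma}

\begin{proof}
For the first statement send each vertex to its type. The second follows by induction on derivations.
\end{proof}

\subsection{The dual of the minimal obstructions}

Let $T$ be an unlabelled tree with root $a$, and let $D\in\Ds$. The {\em short $D$-profile} of $T$ is the set $U$ of images of $a$ under homomorphisms $T\to D$. Each $h:T^\downarrow\to D$ also gives a {\em long $D$-profile} $(U,Z,S)$. Here $S$ is the set of values $h(a,e)$, and $Z$ is the set of possible images of one more copy of $a$. That is, $d\in Z$ if $d$ has edges to all $h(v,f)$ with $(a,v)\in E(T)$ and from all $h(v,f)$ with $(v,a)\in E(T)$.

By the definition of $T^\downarrow$, the long $D$-profiles are computed as follows.
\begin{enumerate}[(1)]
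\item A single vertex has the profile $(V(D),V(D),\emptyset)$.
\item If $T$ arises by identifying the roots of $T_1$ and $T_2$, then its profiles are the triples $(U_1\cap U_2,Z_1\cap Z_2,S_1\cup S_2)$, where $(U_i,Z_i,S_i)$ is a profile of $T_i$, $S_1\subseteq Z_2$ and $S_2\subseteq Z_1$.
\item Let $T'$ arise by adding a new root with an edge to the root of $T$. Take a profile $(U,Z,S)$ of $T$, a vertex $d\in Z$ and a vertex $c$ with edges to all of $S$. Let $U'$ be the set of vertices with an edge to some vertex of $U$, and $Z'$ the set of those with edges to all of $S\cup\{d\}$. The profiles of $T'$ are the triples $(U',Z',\{c\})$ so obtained. An edge in the other direction is treated symmetrically.
\end{enumerate}
In (3), $c$ and $d$ are the images of the two new vertices of $T'^\downarrow$. Short profiles are computed like the first coordinates, with no side conditions.

A {\em profile} of $T$ is a choice of a short or a long $D$-profile of $T$ for each $D\in\Ds$. There are at most $\prod_D(2^{|V(D)|}+8^{|V(D)|})\le10^N$ conceivable profiles, and we take them as predicates. Applying (1)--(3) in each coordinate, with the same coordinates long throughout a rule, gives $2^{O(N)}$ simple rules. By induction, the $\pi$-trees are exactly the rooted trees that have $\pi$ as a profile.

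The {\em kind} of a profile is the pair $(\Js,\Is)$, where $\Js$ is the set of those $D\in\Ds$ whose set $U$ is non-empty, and $\Is$ is the set of long coordinates. A set of $k\ge1$ kinds $(\Js_i,\Is_i)$ is {\em critical} if
$$
\bigcap_i\Js_i=\emptyset\qquad\hbox{and}\qquad \Is_i\cap\bigcap_{l\ne i}\Js_l\ne\emptyset\quad\hbox{for every }i.
$$
These conditions force the $\Js_i$ to be distinct. So by Lemma~\ref{lem:min}, a forest is in $\Min(\Ds)$ if and only if its components, rooted arbitrarily, have profiles whose kinds are distinct and form a critical set.

For a set $\Theta$ of kinds, let $\Ss_\Theta$ consist of all sets of profiles with kinds in $\Theta$. Put
$$
\Ds^*=\{D(\Ss_\Theta)\mid\Theta\hbox{ has no critical subset}\}.
$$
This family obeys the size bounds in Theorem~\ref{th:main}(i).

\begin{theorem}\label{th:upper}
$(\Min(\Ds),\Ds^*)$ is a duality pair, and $\Ds$ is a dual of an antichain if and only if every member of $\Ds^*$ maps to a member of $\Ds$. In time $2^{2^{O(N)}}$ one can decide whether this is so, and whether the antichain is infinite.
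\end{theorem}

\begin{proof}
No member of $\Min(\Ds)$ maps to $X$ if and only if the kinds of the profiles that hold somewhere in $X$ include no critical set. By Lemma~\ref{lem:types} this happens exactly when $X$ maps to a member of $\Ds^*$. Thus every ungrounded obstruction maps to a member of $\Ds^*$, which is then an obstruction too, and any obstruction in $\Ds^*$ is ungrounded. Now apply Lemma~\ref{lem:ground}.

For the algorithm we use the graph $P(D)$ of \cite{FV}. Its vertices are the non-empty subsets of $V(D)$, and $(S,S')$ is an edge if every vertex of $S$ has an out-neighbour in $S'$ and every vertex of $S'$ has an in-neighbour in $S$. We have $D\to P(D)$, every forest that maps to $P(D)$ maps to $D$, and the arc consistency procedure decides $X\to P(D)$ in time polynomial in the sizes of $X$ and $D$.

Discard redundant members to make $\Ds$ an antichain. If $\Ds$ is a dual of a family of forests, then $P(D)$ is not an obstruction for any $D\in\Ds$. So $D\to P(D)\to D'$ for some $D'\in\Ds$, and necessarily $D'=D$. We therefore test $P(D)\to D$ for all $D\in\Ds$ by exhaustive search. If a test fails, the answer is negative by Theorem~\ref{th:ett}. Otherwise arc consistency decides which members of $\Ds^*$ map to which members of $\Ds$.

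Suppose the answer is positive. The members of $\Min(\Ds)$ then have at most $|\Ds|$ components and all degrees at most $N$ \cite[Section 2]{ETT}. So there are infinitely many of them if and only if their components have unbounded depth. Delete the profiles of which there is no tree, along with the rules that mention them. Draw an arrow from the left side of each remaining rule to each predicate on its right side. The depth is unbounded exactly when a directed cycle using a rule of the form (3) can be reached from a profile whose kind lies in a critical set of kinds of remaining profiles. All of this can be done in the stated time.
\end{proof}

\section{Descending chains of labelled trees}\label{sec:hard}
\noindent
We now construct a rule system for which it is hard to tell whether all its trees are grounded. To keep the dual small, only polynomially many types may occur in graphs to which none of the trees maps.

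\subsection{Strategies and their readings}

An {\em instance} consists of disjoint non-empty alphabets $\Sigma_0,\Sigma_1,\Gamma$ and deterministic finite automata $M_1,\ldots,M_n$ over their union, each with at most four states. Put $\Sigma=\Sigma_0\cup\Sigma_1$. A word is {\em accepted} if all the $M_j$ accept it. A {\em strategy} is a finite rooted tree with one letter of $\Sigma$ at each vertex. The root has a letter of $\Sigma_0$, and every non-leaf has two children, one with a letter of $\Sigma_0$ and one with a letter of $\Sigma_1$. A {\em reading} of a strategy is a word $\gamma_1\sigma_1\ldots\gamma_r\sigma_r$, where $\sigma_1\ldots\sigma_r$ is spelled by a branch from the root to a leaf and the $\gamma_i\in\Gamma$ are arbitrary. The instance is {\em positive} if every strategy has an accepted reading.

The next lemma uses the familiar method of guessing an error in a computation.

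\begin{lemma}\label{lem:game}
Deciding whether an instance is positive is {\rm 2EXPTIME}-hard. Moreover, for every $k\ge2$ there is a non-positive instance of size $k^{O(1)}$ in which every strategy with a branch of fewer than $2^{2^k}$ vertices has an accepted reading.
\end{lemma}

\begin{proof}
By \cite{CKS}, every language in 2EXPTIME is accepted by an alternating one-tape Turing machine that uses at most $2^m$ cells on input $x$, where $m$ is polynomial in $|x|$. We may assume that every non-halting configuration has two successors, numbered $0$ and $1$.

Write a configuration as $2^m$ blocks. A block consists of the $m$ bits of the address of a cell, least significant first, followed by the content of the cell, which includes the state if the head is there. Write a computation path as its sequence of configurations, separated by {\em move bits} that tell which successor is taken. This uses a fixed alphabet $\Delta$, and we put $\Sigma_b=\Delta\times\{b\}$. Call a word over $\Sigma$ {\em correct} if its first coordinates spell a computation path from the initial configuration on $x$ to an accepting halting one, and each move bit after a universal configuration equals the second coordinate of its letter.

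The machine accepts $x$ if and only if some strategy has only correct branches. Indeed, an accepting computation tree yields such a strategy, in which siblings have the same first coordinate except at the universal move bits. Conversely, given such a strategy, keep both children at the universal move bits and only the child in $\Sigma_0$ elsewhere. What remains is an accepting computation tree.

The incorrect words are recognized by a nondeterministic automaton $R$ with polynomially many states and $m$ one-bit registers, initially zero. Each transition reads one letter and sets or tests at most one register. The automaton guesses an error. It needs no registers to find an error in the format, in the initial configuration, in the placement of halting states, or in a universal move bit. The same is true for the first and last addresses of a configuration, for an address $2^m-1$ that comes too early, and for a wrong increment. For the last of these it guesses a position $i$, computes the $i$th bit of the next address while reading the current one, and compares. The remaining possibility is a cell whose content does not follow from the move bit and the contents of that cell and its neighbours in the preceding configuration. Here $R$ remembers these contents and stores the address of the cell in its registers. It then passes exactly one move bit, guesses a block, tests its address against the registers, and checks that its content is wrong.

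Let $\Gamma$ be the set of transitions of $R$. A word $\gamma_1\sigma_1\ldots\gamma_r\sigma_r$ describes an accepting run of $R$ on $\sigma_1\ldots\sigma_r$ exactly when the following hold: $\gamma_1$ leaves the initial state; $\gamma_r$ enters a final state; no inconsistent factor $\gamma\sigma$ or $\gamma\sigma\gamma'$ occurs; and each test of a register agrees with its current value. We use one automaton for each of the first two conditions, one for each forbidden factor and one for each register. Four states suffice for each. The instance is computed in polynomial time, and it is positive if and only if $x$ is not accepted. As 2EXPTIME is closed under complements, hardness follows.

For the second statement use an input of length $k$ and a fixed machine that counts through all binary numbers with $2^k$ digits and then accepts. Every correct word then has at least $2^{2^k}$ letters.
\end{proof}

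\subsection{The rules}

The idea is as follows. Each of our trees contains a distinguished strategy and a distinguished word. If the word is not accepted, we can move down in the homomorphism order and replace the word by any reading of the strategy. If the word is accepted, the descent comes to an end.

Fix an instance, with $\Gamma=\{c_1,\ldots,c_g\}$. The labels are the letters of $\Sigma\cup\Gamma$ together with $u_1,\ldots,u_n$, $\lb{start}$, $\lb{end}$, $\lb{link}$ and $\lb{stop}$. Below, $1\le j\le n$, $1\le i\le g$, $b\in\{0,1\}$ and $\gamma\in\Gamma$. The first rules only inspect the labels of a single vertex:
\begin{gather*}
\p L_0\Leftarrow\top,\qquad \p R_{n+1}\Leftarrow\top,\qquad \p W_0\Leftarrow\top,\\
\p L_j\Leftarrow\p L_{j-1}\wedge u_j,\qquad \p R_j\Leftarrow\p R_{j+1}\wedge u_j,\qquad \p W_i\Leftarrow\p W_{i-1}\wedge c_i,\\
\p S_b\Leftarrow\sigma\ \ (\sigma\in\Sigma_b),\qquad \p M\Leftarrow\gamma,\qquad \p I\Leftarrow\p M\wedge\p S_b,\qquad \p F\Leftarrow\p I\wedge\p L_n.
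\end{gather*}
A vertex is {\em full} if $\p F$ holds there, that is, if it carries all the $u_j$, a letter of $\Gamma$ and a letter of $\Sigma$. The next rules generate strategies and words:
\begin{gather*}
\p H_b\Leftarrow\p S_b\wedge\p W_g\wedge\p L_n\wedge\lb{end},\qquad
\p H_b\Leftarrow\p S_b\wedge\p W_g\wedge\p L_n\wedge\fw\p H_0\wedge\fw\p H_1,\\
\p K\Leftarrow\lb{start}\wedge\fw\p H_0,\qquad
\p B\Leftarrow\lb{end},\qquad\p B\Leftarrow\p Y,\qquad\p Y\Leftarrow\fw(\p F\wedge\p B).
\end{gather*}
Writing $\Diamond\p P$ for $\bw(\lb{link}\wedge\fw\p P)$, we continue with
\begin{gather*}
\p C\Leftarrow\Diamond\p K\wedge\Diamond\p Q,\qquad \Goal\Leftarrow\p C\wedge\p Y,\\
\p A\Leftarrow\bw\p C,\qquad\p A\Leftarrow\bw(\p F\wedge\p A).
\end{gather*}
The last rules follow a rejecting run of some $M_j$. Let $z$ range over the states of $M_j$, let $z_j$ be the initial state, and let $za$ be the state reached from $z$ by the letter $a$. Abbreviate $\p A\wedge\p B\wedge\p I\wedge\p L_{j-1}\wedge\p R_{j+1}$ by $\chi_j$. The rules are
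\begin{gather*}
\p X_{j,z}\Leftarrow\gamma\wedge\p X'_{j,z\gamma},\qquad
\p X'_{j,z}\Leftarrow\sigma\wedge\p X''_{j,z\sigma}\ \ (\sigma\in\Sigma),\\
\p X''_{j,z}\Leftarrow\chi_j\wedge\fw\p X_{j,z},\qquad
\p X''_{j,z}\Leftarrow\chi_j\wedge\lb{end}\ \ (z\hbox{ not final}),\\
\p Q\Leftarrow\lb{stop},\qquad\p Q\Leftarrow\p Y\wedge\fw\p X_{j,z_j}.
\end{gather*}
We call $\p X_{j,z},\p X'_{j,z},\p X''_{j,z}$ the {\em test predicates of index $j$}. Each of them implies $\chi_j$. The purpose of $\chi_j$ is to prevent two automata from running at the same vertex, which would produce exponentially many types.

Only a bounded number of the rules are not simple. We split these with a bounded number of auxiliary predicates, which we ignore when discussing derivations.

\begin{lemma}\label{lem:few}
In polynomial time one can list a family $\Ss$ of sets of predicates, none containing $\Goal$, that includes all types of all labelled graphs in which $\Goal$ holds nowhere.
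\end{lemma}

\begin{proof}
In such a graph no vertex satisfies $\p A\wedge\p F\wedge\p B$. Otherwise take such a vertex with a shortest derivation of $\p A$. All its in-neighbours satisfy $\p Y$ and $\p B$. The one used in the derivation therefore satisfies either $\Goal$, or $\p A\wedge\p F\wedge\p B$ with a shorter derivation of $\p A$.

If $j\ne j'$, a vertex satisfying $\chi_j\wedge\chi_{j'}$ carries all of $u_1,\ldots,u_n$, so it satisfies $\p A\wedge\p F\wedge\p B$. Hence the test predicates in a type all have the same index, and there are at most twelve of each index. The predicates $\p L_j$, $\p R_j$ and $\p W_i$ in a type are determined by three thresholds. The number of other predicates is bounded. This leaves $O(n^3g)$ sets to list.
\end{proof}

\subsection{The grounded trees}

Let $\Cs$ be the family of $\Goal$-trees. We read off their shape from the rules.
\begin{enumerate}[(A)]
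\item In a $\p Y$-tree the root has an edge to the first vertex of a {\em word path}. This is a directed path of full vertices, each with exactly one letter of $\Gamma$ and one of $\Sigma$, in which only the last vertex is labelled $\lb{end}$. It spells a word $\gamma_1\sigma_1\ldots\gamma_r\sigma_r$.
\item In a $\p K$-tree the root is labelled $\lb{start}$ and has an edge to the root of a strategy, whose edges point towards the leaves. All vertices of the strategy also carry all of $\Gamma$ and all the $u_j$. Its leaves are labelled $\lb{end}$.
\item We call the root $p$ of a $\p C$-tree a {\em centre}. It has two in-neighbours labelled $\lb{link}$. One has an edge to the root $s(p)$ of a $\p K$-tree, the other to the root $q(p)$ of a $\p Q$-tree.
\item A $\p Q$-tree is a single vertex labelled $\lb{stop}$, or its root has two out-neighbours, which start a word path and a {\em test path}. The latter is a directed path of {\em test vertices}. They all lack some label $u_j$, so they are not full. Each test vertex $x$ is labelled $\lb{end}$ or has an edge to a word path of its own (or both). It is also the last vertex of an {\em approach path} of its own. This is a directed path from a new centre $p(x)$, which comes with its $\p C$-tree. The inner vertices of this path, the {\em approach vertices}, are full and are not labelled $\lb{end}$.
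\end{enumerate}
A tree $T\in\Cs$ consists of a $\p C$-tree and a $\p Y$-tree with a common root $p_0$. Its {\em main path} is the word path after $p_0$, its {\em main word} is the word this path spells, and its {\em main strategy} is the one after $s(p_0)$. The {\em rank} of a centre $p$ is $0$ if $q(p)$ is labelled $\lb{stop}$. Otherwise it is one more than the rank of $p(x)$, where $x$ is the first test vertex after $q(p)$. The rank of $T$ is the rank of $p_0$.

To find the members of $\Cs$ that map to $T$ we have to know all derivations in $T$. Call a derivation {\em tame} if it never uses $\p Q$ at $p_0$ as a premise.

\begin{lemma}\label{lem:tame}
Tame derivations in $T\in\Cs$ have the following properties.
\begin{enumerate}[{\rm(a)}]
\item $\p C$ is derived only at centres $p$, and only from $\p Q$ at $q(p)$.
\item $\p A$ is derived only at approach vertices, at test vertices and on the main path. At a test vertex $x$ it comes from $\p C$ at $p(x)$ along the approach path. On the main path it comes from $\p C$ at $p_0$.
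\item Test predicates are derived only at test vertices and on the main path.
\item $\p Q$ is derived at no vertex $s(p)$ and at no centre other than $p_0$. If $q(p)$ is not labelled $\lb{stop}$, then deriving $\p Q$ there uses a test predicate at the first vertex of its test path.
\end{enumerate}
\end{lemma}

\begin{proof}
A directed walk from an approach vertex, or from a centre other than $p_0$, meets a test vertex before it meets any other vertex labelled $\lb{end}$. Test vertices are not full, so neither $\p Y$ nor $\p B$ holds at these starting points. We now prove the four statements together by induction on the derivation.

A vertex where $\p C$ is derived shares an in-neighbour labelled $\lb{link}$ with some $s(p)$, so it is $p$ or $s(p)$. By (d) and tameness, $\p Q$ is available neither at $p$ nor at $s(p)$. This gives (a).

To derive $\p A$ we need an in-neighbour with $\p C$, or a full in-neighbour with $\p A$. By (a) and (b) it is a centre, an approach vertex or a vertex of the main path. Each of these has at most one out-neighbour, the next vertex of its path. This gives (b). A test predicate requires both $\p A$ and $\p B$, which gives (c).

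A centre other than $p_0$ has neither $\lb{stop}$ nor $\p Y$. The vertex $s(p)$ is not labelled $\lb{stop}$, and by (c) no test predicate is available at its only out-neighbour. Neither is one available on the word path after $q(p)$. This gives (d).
\end{proof}

\begin{lemma}\label{lem:descent}
Let $T\in\Cs$ have rank $\rho$.
\begin{enumerate}[{\rm(i)}]
\item Every member of $\Cs$ that maps to $T$ has at least $\rho$ vertices.
\item If the main word of $T$ is accepted, then only finitely many members of $\Cs$ map to $T$.
\item If the main word of $T$ is not accepted and $w$ is a reading of the main strategy, then some $T'\in\Cs$ with main word $w$ and rank $\rho+1$ maps to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a derivation in $T$ that is not tame. An innermost occurrence of $\p Q$ at $p_0$ has a tame derivation. This uses some $\p X_{j,z_j}$ at the first vertex of the main path, and hence $\p C$ at $p_0$. The test predicates then follow the main path to its end and read its letters, so $M_j$ rejects the main word.

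(i) Every derivation of $\Goal$ in $T$ contains a tame derivation of $\p C$ at $p_0$. We have just seen this if it is not tame. If it is tame, use Lemma~\ref{lem:tame}(a) and the fact that $p_0$ is the only centre with $\p Y$. Next, let $p$ be a centre of positive rank and $x$ the first test vertex after $q(p)$. By (a), (d) and (b), a tame derivation of $\p C$ at $p$ contains one at $p(x)$. So the rule for $\p C$ is used at least $\rho+1$ times, and each use adds vertices to the corresponding tree.

(ii) By the first paragraph all derivations are tame. In a derivation of $\p C$ at $p$, the test predicates that lead to $\p Q$ at $q(p)$ stay on the test path after $q(p)$, by (c) and (d). The next occurrences of $\p C$ are therefore at centres $p(x)$ with $x$ on that path. These are farther from $p_0$ than $p$ is, so $\p C$ occurs a bounded number of times along any branch of a derivation. The recursions that avoid $\p C$ are those of the $\p H_b$, of $\p B$ and $\p Y$, of $\p A$, and of the test predicates. Each follows a directed walk in the tree $T$, either forwards or backwards, and so has bounded length. Thus derivations in $T$ have bounded depth, and there are finitely many of them.

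(iii) Let $M_j$ reject the main word. Derive $\p C$ at $p_0$ by the identity map of the $\p C$-tree of $T$. From this we get $\p A$, and hence $\chi_j$, all along the main path. The run of $M_j$ gives $\p X_{j,z_j}$ at its first vertex, and so $\p Q$ at $p_0$. As $p_0$ and $s(p_0)$ have a common in-neighbour labelled $\lb{link}$, both $\Diamond\p Q$ and $\Diamond\p K$ now hold at $s(p_0)$. Finally, the $\p Y$-tree that spells $w$ maps to $s(p_0)$ and a branch of the main strategy. We have derived $\Goal$ at $s(p_0)$. The tree $T'$ of this derivation has main word $w$. The approach path of the first test vertex in its outermost $\p Q$-tree starts at a copy of the $\p C$-tree of $T$, so its rank is $\rho+1$.
\end{proof}

\begin{theorem}\label{th:labelled}
\begin{enumerate}[{\rm(i)}]
\item If the main strategy of $T\in\Cs$ has an accepted reading, then $T$ is grounded in $\Cs$.
\item All members of $\Cs$ are grounded if and only if the instance is positive.
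\item For every finite $\Cs_0\subseteq\Cs$ there is a member of $\Cs$ to which no member of $\Cs_0$ maps.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Some $T'\in\Cs$ with an accepted main word maps to $T$: take $T$ itself or use Lemma~\ref{lem:descent}(iii). Only finitely many members of $\Cs$ map to $T'$, and a minimal one among them is minimal in $\Cs$.

(ii) One direction follows from (i). For the other, let $\tau$ be a strategy with no accepted reading. Let $T_0\in\Cs$ have rank $0$, main strategy $\tau$, and a reading of $\tau$ as its main word. In $T_0$ the predicate $\p C$ can hold only at $p_0$ and $s(p_0)$. So if $T\in\Cs$ maps to $T_0$, then its main path goes onto the main path of $T_0$ or onto a branch of $\tau$. In both cases its main word is a reading of $\tau$, and is not accepted. Starting from any such $T$ we can therefore apply Lemma~\ref{lem:descent}(iii) indefinitely, obtaining trees $T'\to T$ of arbitrarily large rank. By Lemma~\ref{lem:descent}(i) we have $T\not\to T'$ once the rank is large. Hence $T$ is not minimal, and $T_0$ is not grounded.

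(iii) For each $k$ take $T_k\in\Cs$ of rank $0$ such that all branches of its main strategy have $k$ vertices. The labels $\lb{start}$ and $\lb{end}$ force the same branch length on the main strategy of any member of $\Cs$ that maps to $T_k$. So each member of $\Cs$ maps to at most one $T_k$.
\end{proof}

\section{Removing the labels}\label{sec:labels}
\noindent
It remains to replace $\Cs$ by a family of ordinary trees, without changing which trees are grounded and without losing the polynomial bound on the number of types.

A {\em phase function} of $T\in\Cs$ is a map $\phi:V(T)\to\mathbb Z_4$ with $\phi(v)=\phi(u)+1$ for all edges $(u,v)$. Every tree has four of them. We regard the four phases as new labels, and number all labels $1,\ldots,\kappa$.

As in \cite{ETT}, a word over $\{+,-\}$ stands for a path, with $+$ for a forward edge and $-$ for a backward edge. The {\em gadget} $G_\ell$ has a root $v$, an edge $(v,w)$, and two paths starting at $w$, given by
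$$
({+}{-})^\ell\alpha\quad\hbox{and}\quad({+}{-})^{\kappa+1-\ell}\beta,\qquad\hbox{where }\alpha={+}{+}{+},\quad\beta={+}{+}{-}{+}{+}{-}{+}{+}.
$$
Let {\em height} increase by one along each edge. If $v$ has height $0$, then all other vertices have heights between $1$ and $5$.

A root-preserving homomorphism $G_\ell\to G_{\ell'}$ exists only if $\ell=\ell'$. Indeed, it preserves heights and $w$. The path $\alpha$ is the only directed path with three edges that avoids the root, and comparing its distances from $w$ gives $\ell'\le\ell$. The end of $\beta$ is the only vertex of height $5$, and comparing its distances from $w$ gives $\ell'\ge\ell$.

For $i\in\mathbb Z_4$ let $G_{\ell,i}$ be $G_\ell$ if $i$ is odd, and $G_\ell$ with all edges reversed if $i$ is even. We obtain the unlabelled tree $T^\phi$ from $T$ in two steps. First reverse the edges that leave vertices of odd phase. Then attach a copy of $G_{\ell,\phi(v)}$ by its root to each vertex $v$, for every label $\ell$ of $v$ including its phase. Let $\Cs'$ be the family of all the trees $T^\phi$.

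\begin{lemma}\label{lem:order}
We have $S^\psi\to T^\phi$ if and only if there is a phase-preserving homomorphism $S\to T$. The tree $T^\phi$ is grounded in $\Cs'$ if and only if $T$ is grounded in $\Cs$.
\end{lemma}

\begin{proof}
A phase-preserving homomorphism extends to the gadgets. Conversely, let $f:S^\psi\to T^\phi$. In both trees give the original vertices height $0$ or $1$ according to the parity of their phase. The heights then range exactly from $-5$ to $6$, so $f$ preserves them. Thus $f$ sends original vertices to original vertices. A gadget without its root is connected and avoids the heights $0$ and $1$, so a gadget at $v$ is sent into a single gadget at $f(v)$. It follows that $f$ preserves labels and phases. The phases determine the original directions of the edges, so $f$ restricts to a homomorphism $S\to T$.

Any $f:S\to T$ preserves phases if we put $\psi=\phi\circ f$. If also $g:T\to S$, then $g$ preserves these phases too, because the endomorphism $f\circ g$ of a finite tree preserves heights. Consequently $T^\phi$ is minimal in $\Cs'$ if and only if $T$ is minimal in $\Cs$, and the second statement follows.
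\end{proof}

For an unlabelled graph $X$ we define a labelled graph $X^\flat$. Say that $(x,i)\in V(X)\times\mathbb Z_4$ {\em shows} $\ell$ if $G_{\ell,i}$ maps to $X$ with its root going to $x$. The vertices of $X^\flat$ are the pairs $(x,i)$ that show the phase $i$, and they carry those original labels that they show. There is an edge from $(x,i)$ to $(y,i+1)$ if $i$ is even and $(x,y)\in E(X)$, or $i$ is odd and $(y,x)\in E(X)$. Directly from the definitions,
\begin{equation}\label{eq:adj}
T\to X^\flat\quad\hbox{if and only if}\quad T^\phi\to X\hbox{ for some }\phi.
\end{equation}

\begin{lemma}\label{lem:dual}
A graph $D$ for which $(\Cs',\{D\})$ is a duality pair can be computed from the instance in polynomial time.
\end{lemma}

\begin{proof}
We give simple rules without labels that imitate in $X$ the derivations in $X^\flat$. Take a predicate for each suffix of the words $({+}{-})^\kappa\alpha$ and $({+}{-})^\kappa\beta$, and of the two words obtained from these by exchanging $+$ and $-$. With the obvious simple rules, such a predicate holds at $x$ if its path maps to $X$ starting at $x$. The conjunction of two of them defines a predicate $\p E_{\ell,i}$, which says that $G_{\ell,i}$ without its root maps to $X$ with $w$ going to $x$.

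Write $\langle i\rangle$ for $\fw$ if $i$ is odd and for $\bw$ if $i$ is even. Then $(x,i)$ shows $\ell$ exactly when $\langle i\rangle\p E_{\ell,i}$ holds at $x$. Add the rules $\p V_i\Leftarrow\langle i\rangle\p E_{\ell,i}$, where $\ell$ is the number of the phase $i$. Finally, copy each simple rule of Section~\ref{sec:hard} once for each $i\in\mathbb Z_4$, with the following changes. Add the conjunct $\p V_i$. Replace each predicate $\p P$ outside the extra term by a new predicate $(\p P,i)$. Replace an extra term $\ell$, $\fw\p P$ or $\bw\p P$ by
$$
\langle i\rangle\p E_{\ell,i},\qquad\langle i+1\rangle(\p P,i+1)\qquad\hbox{or}\qquad\langle i+1\rangle(\p P,i-1),
$$
respectively. The new rules are simple, and $(\p P,i)$ holds at $x$ if and only if $(x,i)$ is a vertex of $X^\flat$ at which $\p P$ holds.

Suppose that no member of $\Cs'$ maps to $X$. By (\ref{eq:adj}), $\Goal$ holds nowhere in $X^\flat$. So for each $x$ and $i$, the set of those $\p P$ for which $(\p P,i)$ holds at $x$ is empty or belongs to the family $\Ss$ of Lemma~\ref{lem:few}. For $\omega\in\{\alpha,\beta\}$, the predicate of $({+}{-})^k\omega$ implies that of $({+}{-})^{k+1}\omega$, since the first edge can be traversed back and forth. The same is true with a $-$ in front of both words, and with the signs exchanged. Hence eight thresholds and a bounded number of bits determine the suffix predicates at $x$, and with them the $\p E_{\ell,i}$. The $\p V_i$ take four more bits.

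We can thus list in polynomial time a family $\Ss'$ that includes all types of all such graphs $X$, and whose members contain no $(\Goal,i)$. By Lemma~\ref{lem:types} and (\ref{eq:adj}), $D=D(\Ss')$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) and the upper bounds in (ii) are contained in Theorem~\ref{th:upper}.

Given an instance, compute the graph $D$ of Lemma~\ref{lem:dual}. It is a dual of the family $\Cs'$ of trees. By Lemmas~\ref{lem:ground} and~\ref{lem:order} and Theorem~\ref{th:labelled}(ii), it is a dual of an antichain if and only if the instance is positive. This antichain is never finite. Otherwise $D$ would be a dual of a finite subfamily of $\Cs'$, contrary to Lemma~\ref{lem:order} and Theorem~\ref{th:labelled}(iii). So Lemma~\ref{lem:game} gives the hardness of both problems in (ii).

For (iii) take the graph $D$ of the $k$th instance in the second statement of Lemma~\ref{lem:game}. It has $N\le k^{O(1)}$ vertices and is not a dual of an antichain. Let $X$ be an obstruction with $\nu<2^{2^k}/8$ vertices. Then $\Goal$ holds somewhere in $X^\flat$. In a smallest derivation, no $\p H_b$ is derived twice at the same vertex along a branch of the main strategy. As $X^\flat$ has at most $4\nu$ vertices, we get a tree $T\to X^\flat$ in $\Cs$ whose main strategy has branches of at most $8\nu$ vertices. This strategy has an accepted reading, so $T$ is grounded by Theorem~\ref{th:labelled}(i). By (\ref{eq:adj}) and Lemmas~\ref{lem:order} and~\ref{lem:ground}, a member of $\Min(D)$ maps to $X$.

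The size of the smallest ungrounded obstruction thus tends to infinity with $k$, and hence so does $N$. For a small enough $\varepsilon>0$ and all large $k$ we have $2^{2^{N^\varepsilon}}\le2^{2^k}/8$, which proves (iii).
\end{proof}

\end{document}
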